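\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}

\title{Short proofs for tangent limits of definable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three theorems of Dinh, Le Gal and Pham on exceptional rays in the tangent cone of a set definable in an o-minimal structure. Besides the basic properties of such structures, the proofs use the mean value theorem and the minimization of one explicit function on a compact set. As a by-product, we answer the question left open by these authors.
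\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

A singular point of a set has two natural substitutes for a tangent space: the cone of limits of secants, and the set of limits of nearby tangent spaces, called the Nash fiber. Their comparison goes back to Whitney~\cite{Whitney}. For a complex surface in $\mathbb C^3$, Henry and L\^e~\cite{HL,Le} showed that the direction of approach determines the limiting tangent plane, except along finitely many lines; see~\cite{LT} for higher dimensions. O'Shea and Wilson~\cite{OW} found the real counterpart for algebraic surfaces in $\R^3$. Dinh, Le Gal and Pham~\cite{DLP} extended it, in three theorems, to definable sets of any dimension. The purpose of this paper is to give a simpler proof of all three.

Throughout, ``definable'' refers to a fixed o-minimal expansion of the real field, $\R_+:=(0,+\infty)$, and a \emph{ray} is a set $\R_+v$ with $v\ne0$. For $S\subset\R^n$, let $S_{reg}$ be the set of points of $S$ near which $S$ is a $C^1$ submanifold, and let $S_{sing}:=S\setminus S_{reg}$. The \emph{tangent cone} $C_xS$ consists of all limits of sequences $(x^k-x)/t_k$ with $x^k\in S$ and $t_k\to0^+$.

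Let $X\subset\R^n$ be a definable set of \emph{pure dimension $d>0$ at $0$}. This means that $0\in\overline X$ and that $X$ has local dimension $d$ at each of its points near $0$. Put
$$\cC:=C_0X\quad\text{and}\quad\cC':=C_0\big((\overline X)_{sing}\big).$$
For $v\in\R^n$, let $\cN_v$ be the set of planes $P$ in the Grassmannian $\mathbb G(d,n)$ for which there are sequences satisfying
\begin{equation}\label{Nash}
x^k\in X_{reg},\qquad t_k\to0^+,\qquad x^k/t_k\to v,\qquad T_{x^k}X\to P.
\end{equation}
For $v\ne0$ this set depends only on the ray $\ell=\R_+v$. It is the \emph{Nash fiber along $\ell$}, also written $\cN_\ell$. The two sets of exceptional rays considered in~\cite{DLP} are
\begin{align*}
\cE&:=\{v\in\cC\setminus\cC':\ v\ne0,\ \#\cN_v>1\},\\
\cE'&:=\{v\in\cC_{reg}:\ v\ne0,\ T_v\cC\not\subset P\text{ for some }P\in\cN_v\}.
\end{align*}
With these assumptions and notation, Theorems 1.1--1.3 of~\cite{DLP} read as follows. The first bounds the size of the exceptional sets.

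\begin{theorem}[Size of the exceptional sets]\label{Size}\leavevmode
\begin{enumerate}[{\rm (i)}]
\item $\cE'\cap\mathbb S^{n-1}$ is a nowhere dense subset of $\cC\cap\mathbb S^{n-1}$, and $\dim\cE'<\dim\cC\leqslant d$.
\item Suppose that a ray $\ell=\R_+v\subset\cC$ satisfies $\dim_v\cC=d$. Then the inclusions $\ell\subset\cE\setminus\cC_{sing}$ and $\ell\subset\cE'\setminus\cC'$ are equivalent, and $\cN_\ell=\{T_v\cC\}$ whenever $\ell$ avoids $\cE\cup\cC_{sing}\cup\cC'$. Whether or not such rays exist, $\dim\cE<d$.
\end{enumerate}
\end{theorem}

The second describes the exceptional fibers of a hypersurface.

\begin{theorem}[Hypersurfaces]\label{Connected}
If $d=n-1$ and $\ell$ is a ray in $\cE$, then $\cN_\ell$ is definable, closed and connected, and $\dim\cN_\ell\geqslant1$.
\end{theorem}

The third detects exceptional rays from the shape of $\cC$.

\begin{theorem}[Singularities of the cone]\label{Singular}
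A nonzero vector $v\in\cC\setminus\cC'$ belongs to $\cE$ as soon as $C_v\cC$ is not a $d$-dimensional plane.
\end{theorem}

The only earlier proofs that we know in this generality are those of~\cite{DLP}. There, Theorem~\ref{Size} is reduced, by a spherical blow-up and the Morse--Sard theorem, to the generic validity of Thom's condition $a_f$, which is quoted from~\cite{Loi1}. Theorem~\ref{Connected} uses Hardt triviality to divide $X$ into sheets, a connectedness argument on each sheet, a gradient inequality for the distance between two sheets, and a length estimate for gradient trajectories. Theorem~\ref{Singular} uses a chain of estimates on Hausdorff limits.

We replace all of this by two short lemmas, both proved in full and each used twice. Lemma~\ref{Derivative} says that the derivatives of a definable mapping into $\cC$ generically lie in all the tangent limits. Lemma~\ref{Disjoint} says that two disjoint manifolds approaching the same point cannot remain uniformly transverse. The same arguments show that $\dim\cN_\ell\geqslant1$ for every ray $\ell\subset\cE\setminus\cC_{sing}$, in any codimension (Corollary~\ref{Finite}). This answers the question at the end of~\cite{DLP}.

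Both lemmas adapt known techniques. The first is a wing argument in the tradition of Whitney~\cite{Whitney}, as used for o-minimal stratifications by Loi~\cite{Loi1,Loi2}. The second is a smooth, sequential form of the extremal principle of Kruger and Mordukhovich, and its proof by penalization is the usual one in that subject; see~\cite[Section~2.1]{Mordukhovich} and~\cite{BK}. The ideas of studying the distance between two sheets, and nearest points on dilates of $X$, are already in~\cite{DLP}. The last step in the proof of Theorem~\ref{Singular} is akin to the open projection lemmas of~\cite{GH,KLN}.

Section~\ref{Prelim} lists the standard facts that we use, and Section~\ref{Cones} draws some immediate consequences of the definitions. The theorems are proved in Section~\ref{Proofs}. Section~\ref{Remarks} treats finite Nash fibers.

\section{Preliminaries}\label{Prelim}

\subsection{Notation}
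We write $\|\cdot\|$ and $\dist$ for the Euclidean norm and distance, $\mathbb B_r(v)$ for the closed ball with center $v$ and radius $r>0$, and $\mathbb S^{n-1}$ for the unit sphere. A \emph{box} is a product of nonempty open intervals. The local dimension of $S$ at $x$ is $\dim_xS$, and $\dim\emptyset=-\infty$. Identifying a plane with the orthogonal projection onto it makes $\mathbb G(d,n)$ a compact algebraic set.

\subsection{O-minimal structures}
We use the following textbook facts; see~\cite{Coste,Dries,DM}.
\begin{enumerate}
\item[(O1)] \emph{Monotonicity.} A definable function $(0,\varepsilon)\to\R$ is $C^1$ on some interval $(0,\varepsilon')$ and has a limit in $[-\infty,+\infty]$ at $0$.

\item[(O2)] \emph{Definable choice.} A definable family of nonempty sets admits a definable selection.

\item[(O3)] \emph{Cell decomposition.} A definable mapping on an open set is $C^1$ on an open dense definable subset. If $V$ is a box and $V\times\R_+$ is the union of finitely many definable sets, then one of them contains $V'\times(0,\varepsilon)$ for some box $V'$ and some $\varepsilon>0$. (In a compatible cell decomposition, take the lowest cell of $V\times\R_+$ over an open cell of $V$.)

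\item[(O4)] \emph{Regular points and dimension.} Let $S\ne\emptyset$ be definable. Then $S_{reg}$ is definable, open and dense in $S$, and $x\mapsto T_xS$ is definable on it. The frontier $\overline S\setminus S$ and all nowhere dense definable subsets of $S$ have dimension less than $\dim S$. If $\dim S=0$, then $S$ is finite. The dimension of a finite union of definable sets is the largest of their dimensions.
\end{enumerate}

\section{Tangent cones and tangent limits}\label{Cones}

We begin with curve selection, in a form that allows parameters.

\begin{lemma}\label{Selection}
Let $(S_u)_{u\in V}$ be a definable family of subsets of $\R^n$, and let $\varphi\colon V\to\R^n$ be definable with $\varphi(u)\in C_0S_u$ for all $u$. Then there is a definable mapping $g\colon V\times\R_+\to\R^n$ such that, for every $u\in V$,
$$g(u,t)\in t^{-1}S_u\ \text{ for all }t>0\qquad\text{and}\qquad\lim_{t\to0^+}g(u,t)=\varphi(u).$$
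In particular, if $S$ is definable and $v\in C_0S$, then $\dist(v,t^{-1}S)\to0$ as $t\to0^+$.
\end{lemma}

\begin{proof}
For fixed $u$, the definable function $\delta(u,t):=\dist(\varphi(u),t^{-1}S_u)$ tends to $0$ along some sequence $t_k\to0^+$. By (O1), it tends to $0$ as $t\to0^+$. Use (O2) to choose $g(u,t)\in t^{-1}S_u$ with $\|g(u,t)-\varphi(u)\|<\delta(u,t)+t$.
\end{proof}

Next we reduce to closed sets. Only the germ of $X$ at $0$ matters, so we may intersect $X$ with a small open ball and assume that it has local dimension $d$ everywhere. By (O4), the same holds for $\overline X$, and the closure $F$ of $\overline X\setminus X$ has dimension less than $d$. Since $X$ and $\overline X$ agree outside $F$, the set $X_{reg}\setminus F$ is open and dense in both $d$-manifolds $X_{reg}$ and $(\overline X)_{reg}$. Tangent spaces vary continuously, so for either of $X$ and $\overline X$ the points $x^k$ in~\eqref{Nash} can be moved into $X_{reg}\setminus F$ without changing the limits. Thus $X$ and $\overline X$ have the same fibers $\cN_v$. They also have the same $\cC$ and $\cC'$. \emph{From now on, $X$ is closed and has local dimension $d$ at every point.}

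\begin{lemma}\label{Basic}\leavevmode
\begin{enumerate}[{\rm (i)}]
\item The set $\{(v,P):P\in\cN_v\}$ is closed and definable, and $\cN_v\ne\emptyset$ for $v\in\cC$.
\item If $v^k\to v$ and $P_k\in\cN_{v^k}$, then a subsequence of $(P_k)$ converges to an element of $\cN_v$.
\item If $v\notin\cC'$ and $\cU\subset\mathbb G(d,n)$ is an open set containing $\cN_v$, then for every small $r>0$,
$$t^{-1}X\cap\mathbb B_r(v)\subset t^{-1}\{x\in X_{reg}:T_xX\in\cU\}\qquad\text{for }0<t<r.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The set in (i) is the slice $t=0$ of the closure of $\{(x/t,T_xX,t):x\in X_{reg},\ t>0\}$. As $\cC=C_0(X_{reg})$ by density and $\mathbb G(d,n)$ is compact, (i) and (ii) follow. If (iii) failed, there would be $x^k\in X$ and $t_k\to0^+$ with $x^k/t_k\to v$ such that either all $x^k$ are singular, or all are regular and $T_{x^k}X$ converges to a plane outside $\cU$. The first case gives $v\in\cC'$, and the second gives $\cN_v\not\subset\cU$.
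\end{proof}

In particular, $\cE$ and $\cE'$ are definable. Like $\cC$, $\cC'$ and $\cC_{sing}$, they are invariant under positive dilations.

\section{Proofs of the main results}\label{Proofs}

\begin{lemma}\label{Derivative}
Let $U\subset\R^m$ be open and let $\varphi\colon U\to\cC$ be a definable $C^1$ mapping. Then, for all $u$ in an open dense subset of $U$, every $P\in\cN_{\varphi(u)}$ contains the image of $d_u\varphi$.
\end{lemma}

\begin{proof}
It is enough to treat one partial derivative $\partial=\partial/\partial u_i$. The definable function
$$f(u):=\max_{P\in\cN_{\varphi(u)}}\dist(\partial\varphi(u),P)$$
is continuous on an open dense set, and we claim that it vanishes there. If not, $f>\eta$ on some box $V$, for some $\eta>0$. For $u\in V$, we then have $\varphi(u)\in C_0S_u$, where
$$S_u:=\{x\in X_{reg}:\ \dist(\partial\varphi(u),T_xX)>\eta\}.$$
Take $g$ from Lemma~\ref{Selection} and put $h(u,t):=g(u,t)-\varphi(u)$.

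By (O3), $g$ is $C^1$ on an open dense definable set $\Omega\subset V\times\R_+$. For fixed $t$, the mapping $u\mapsto tg(u,t)$ takes values in $X_{reg}$, so $\partial g(u,t)\in T_{tg(u,t)}X$ on $\Omega$. Since $tg(u,t)\in S_u$, this gives $\|\partial h\|>\eta$ on $\Omega$. Hence $V\times\R_+$ is the union of the sets
$$A_j:=\{(u,t)\in\Omega:\ |\partial h_j(u,t)|>\eta/n\},\qquad j=1,\dots,n,$$
and of the complement of $\Omega$, which has empty interior. By (O3), some $A_j$ contains a box $V'\times(0,\varepsilon)$. Fix two distinct points $a,b\in V'$ that differ only in the $i$th coordinate. The mean value theorem gives
$$|h_j(b,t)-h_j(a,t)|\geqslant\frac\eta n\|b-a\|\qquad\text{for }0<t<\varepsilon.$$
This is impossible, because $h(a,t)$ and $h(b,t)$ tend to $0$ with $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Size}]
(i) Near a regular point, and up to a permutation of coordinates, $\cC$ is the graph of a definable $C^1$ mapping on a box. Applying Lemma~\ref{Derivative} to these parametrizations, we get an open dense subset $G$ of $\cC_{reg}$, hence of $\cC$, such that $T_v\cC\subset P$ for all $v\in G$ and $P\in\cN_v$. So $\cE'$ is nowhere dense in $\cC$. By dilation invariance the same holds for their traces on $\mathbb S^{n-1}$, and (O4) gives $\dim\cE'<\dim\cC$.

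Approximating a regular point of $\cC$ by points of $G$ and using Lemma~\ref{Basic}(i) and (ii), we also find that
\begin{equation}\label{Contains}
\text{for every }v\in\cC_{reg},\text{ some }P\in\cN_v\text{ contains }T_v\cC.
\end{equation}
In particular, $\dim\cC=\dim\cC_{reg}\leqslant d$.

(ii) If $v\in\cC_{sing}\cup\cC'$, both inclusions in the statement are false. Otherwise $T_v\cC$ is a $d$-plane, so it belongs to $\cN_v$ by~\eqref{Contains}. Each of the conditions $v\notin\cE$ and $v\notin\cE'$ is then equivalent to $\cN_v=\{T_v\cC\}$. This proves the assertions about $\ell$. It also shows that
$$\cE\subset\cE'\cup\cC_{sing}\cup\{v\in\cC_{reg}:\dim T_v\cC<d\},$$
and each of the three sets on the right has dimension less than $d$.
\end{proof}

The second lemma does not involve definability.

\begin{lemma}\label{Disjoint}
Let $B=\mathbb B_r(v)$, and let $(Y_k)$ and $(Z_k)$ be two sequences of $C^1$ submanifolds of $\R^n$, each of constant dimension. Assume that $Y_k\cap B$ and $Z_k\cap B$ are compact and disjoint for large $k$, and that $\dist(v,Y_k)$ and $\dist(v,Z_k)$ tend to $0$. Then, along a subsequence, there are points $y^k\in Y_k$ and $z^k\in Z_k$ tending to $v$ such that
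$$T_{y^k}Y_k\to P,\qquad T_{z^k}Z_k\to Q\qquad\text{and}\qquad P+Q\ne\R^n.$$
\end{lemma}

\begin{proof}
For large $k$, let $(y^k,z^k)$ minimize the function
$$\|y-z\|+\|y-v\|^2$$
on the nonempty compact set $(Y_k\cap B)\times(Z_k\cap B)$. The minimum tends to $0$, so $y^k$ and $z^k$ tend to $v$ and eventually lie in the interior of $B$. As $y^k\ne z^k$, the function is differentiable at $(y^k,z^k)$. With $\xi^k:=(y^k-z^k)/\|y^k-z^k\|$, the first order conditions are
$$\xi^k+2(y^k-v)\perp T_{y^k}Y_k\qquad\text{and}\qquad\xi^k\perp T_{z^k}Z_k.$$
Pass to a subsequence along which $\xi^k$ and both tangent spaces converge. The limit of $\xi^k$ is a unit vector orthogonal to $P+Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Connected}]
Let $v\in\ell$. By Lemma~\ref{Basic}(i), $\cN_v$ is compact and definable. Suppose that it is the disjoint union of two nonempty compact sets $K_1$ and $K_2$. Choose disjoint open definable sets $\cU_i\supset K_i$ in $\mathbb G(d,n)$, for instance finite unions of small balls, and put
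\begin{equation}\label{Split}
M_i:=\{x\in X_{reg}:\ T_xX\in\cU_i\},\qquad i=1,2.
\end{equation}
These manifolds are definable, disjoint and open in $X$. Since $K_i\ne\emptyset$, we have $v\in C_0M_i$, so $\dist(v,kM_i)\to0$ as $k\to+\infty$ by Lemma~\ref{Selection}.

Take $B=\mathbb B_r(v)$ as in Lemma~\ref{Basic}(iii) for $\cU=\cU_1\cup\cU_2$. For large $k$, the compact set $kX\cap B$ is the disjoint union of its relatively open subsets $kM_1\cap B$ and $kM_2\cap B$, which are therefore compact. Lemma~\ref{Disjoint}, applied to $kM_1$ and $kM_2$, gives
$$P\in\cN_v\cap\overline{\cU_1}=K_1\quad\text{and}\quad Q\in\cN_v\cap\overline{\cU_2}=K_2\quad\text{with}\quad P+Q\ne\R^n.$$
But two distinct hyperplanes span $\R^n$. Hence $\cN_v$ is connected. Having more than one element, it is infinite, and so has positive dimension.
\end{proof}

The last theorem combines the two lemmas.

\begin{proof}[Proof of Theorem~\ref{Singular}]
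We first show that, for every $v\in\cC$,
\begin{equation}\label{Union}
C_v\cC\subset\bigcup_{P\in\cN_v}P.
\end{equation}
Let $w\in C_v\cC$. Lemma~\ref{Selection}, applied to the set $\cC-v$, gives a definable curve $\varphi(s)=v+sw+o(s)$ in $\cC$. By (O1), $\varphi$ is $C^1$ for small $s>0$ and each coordinate of $\varphi'$ has a limit at $0$, so $\varphi'(s)\to w$ by L'Hospital's rule. Lemma~\ref{Derivative} provides $s_k\to0^+$ and $P_k\in\cN_{\varphi(s_k)}$ with $\varphi'(s_k)\in P_k$. By Lemma~\ref{Basic}(ii), $w$ lies in some $P\in\cN_v$.

Now let $v\in\cC\setminus\cC'$ be nonzero and not in $\cE$, so that $\cN_v=\{Q\}$ for some $d$-plane $Q$. We prove that $C_v\cC=Q$. By~\eqref{Union}, $C_v\cC\subset Q$. Suppose that there is $w\in Q\setminus C_v\cC$. Then $w\ne0$, so $v$ does not belong to
$$H:=v+\R_+w+Q^\perp.$$
If points $c^k\in\cC\cap H$ tended to $v$, a limit point of $(c^k-v)/\|c^k-v\|$ would lie both in $C_v\cC\subset Q$ and in $[0,+\infty)w+Q^\perp$. It would thus equal $w/\|w\|$, contrary to $w\notin C_v\cC$. So some ball $B=\mathbb B_r(v)$ misses $\cC\cap H$. By Lemma~\ref{Basic}(iii), we may take $r$ so small that $t^{-1}X_{reg}\cap B$ equals the compact set $t^{-1}X\cap B$ for $0<t<r$.

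Let $Z_k:=v+w/k+Q^\perp\subset H$. The compact set $Z_k\cap B$ misses $\cC$. By the definition of $\cC$, it therefore misses $t^{-1}X$ for all small $t$. Choose such a value $t_k<\min\{r,1/k\}$ and put $Y_k:=t_k^{-1}X_{reg}$. Then $\dist(v,Y_k)\to0$ by Lemma~\ref{Selection}, and clearly $\dist(v,Z_k)\to0$. Lemma~\ref{Disjoint} gives $P\in\cN_v$ with $P+Q^\perp\ne\R^n$. Since $P=Q$, this is a contradiction.
\end{proof}

\section{Remarks and examples}\label{Remarks}

In codimension at least two, an exceptional Nash fiber can be finite. Such a fiber can be read off from $\cC$, and it occurs only along a singular ray.

\begin{corollary}\label{Finite}
Let $v\in\cC\setminus\cC'$ be nonzero. If $\cN_v$ is finite, then $C_v\cC=\bigcup_{P\in\cN_v}P$. Consequently, $\dim\cN_\ell\geqslant1$ for every ray $\ell\subset\cE\setminus\cC_{sing}$.
\end{corollary}

\begin{proof}
One inclusion is~\eqref{Union}. For the other, let $Q\in\cN_v$. Choose disjoint open definable sets $\cU_1\ni Q$ and $\cU_2\supset\cN_v\setminus\{Q\}$, define $M_1$ and $M_2$ by~\eqref{Split}, and take $r$ from Lemma~\ref{Basic}(iii) for $\cU_1\cup\cU_2$. The closed definable set $X_1:=\overline{M_1}\subset X$ has local dimension $d$ everywhere, and $v\in C_0X_1$.

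Inside the open set $W:=\{ty:0<t<r,\ \|y-v\|<r\}$, the set $X$ is the disjoint union of its open subsets $M_1$ and $M_2$. Hence $X_1\cap W=M_1\cap W$. Any sequence $x^k$ with $x^k/t_k\to v$ and $t_k\to0^+$ eventually lies in $W$. So $v\notin C_0((X_1)_{sing})$, and the Nash fiber of $X_1$ along $\R_+v$ is a nonempty subset of $\cN_v\cap\overline{\cU_1}=\{Q\}$. The proof of Theorem~\ref{Singular}, applied to $X_1$, gives $Q=C_v(C_0X_1)\subset C_v\cC$.

If in addition $v\in\cC_{reg}$, then $C_v\cC=T_v\cC$ is a linear space of dimension at most $d$ that contains every element of $\cN_v$, so $\#\cN_v=1$. Thus $\cN_v$ is infinite for $v\in\cE\setminus\cC_{sing}$, and (O4) finishes the proof.
\end{proof}

\begin{remark}\label{Codim}
The hypothesis $d=n-1$ enters the proof of Theorem~\ref{Connected} only through the fact that distinct hyperplanes span $\R^n$. In any codimension, that proof shows the following. If $v\in\cC\setminus\cC'$ and $\cN_v$ is partitioned into two nonempty compact sets, then some hyperplane contains a plane from each of them.
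\end{remark}

\begin{example}
The following surface comes from the last example of~\cite{DLP}:
$$X=\{x_1=x_2=0\}\cup\{x_3=0,\ x_1^2=x_4^3\}\subset\R^4.$$
Here $\cC'$ is the $x_2$-axis and $\cC=\{x_1=x_2=0\}\cup\{x_1=x_3=0,\ x_4\geqslant0\}$. For $v=(0,0,0,1)$, the fiber $\cN_v$ consists of the two planes $\{x_1=x_2=0\}$ and $\{x_1=x_3=0\}$. Their union is $C_v\cC$, as in Corollary~\ref{Finite}, and both lie in the hyperplane $\{x_1=0\}$, as in Remark~\ref{Codim}.
\end{example}

\end{document}
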